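# Establishing the Exact Limits of Local Order in Sphere Packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local order in packings of equal spheres is commonly classified with the bond-orientational invariants $Q_l$ and $\hat W_l$. We determine sharp limits for these quantities and find when their values identify a structure. We obtain the exact range of $\hat W_l$ for every even degree from 2 to 12. For $l=6$ this proves the conjecture, going back to Busse and to Steinhardt, Nelson and Ronchetti, that icosahedral order is the global extremum. The extremum is unique and stable. We also show that the icosahedron uniquely maximizes $Q_6$ among shells of twelve or more neighbours, and that $(Q_4,Q_6,Q_8)$ identifies the *fcc* shell among them. By contrast, the *hcp* values of $(Q_4,Q_6)$ are reproduced exactly by a shell with five-fold symmetry.

## 1. Introduction

The arrangement of a dozen spheres around a central one has occupied geometers since Kepler and Newton. Three arrangements serve as landmarks: the shells of the face-centred cubic (*fcc*) and hexagonal close-packed (*hcp*) crystals, and the icosahedron. To decide how often they occur in a disordered packing, one usually computes the rotational invariants of Steinhardt, Nelson and Ronchetti [1].

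Aste, Saadatfar, Sakellariou and Senden [2] did this for tomographic images of up to 150,000 beads. They took the neighbours within 1.2 diameters of each bead and called a shell *fcc*-like or *hcp*-like when $(Q_4,Q_6)$ lay within $0.05$ of the ideal values. They found 2–4% of the first kind, 3–12% of the second, and far fewer icosahedra. Later numerical work showed that such parameters depend strongly on the choice of neighbours and can give false positives [3]. This leaves a geometrical question: when does the value of an invariant force the structure?

The oldest form of the question concerns the third-order invariant $\hat W_l$. Its maximization arose in Busse's theory of convection in spherical shells [4], and the cases $l=2,4$ are classical. For $l=6$ the icosahedral value $11/\sqrt{4199}$ was conjectured to be the global maximum of $|\hat W_6|$ [1,4]. Symmetry analysis, local stability calculations and numerical searches support icosahedral order for $l=6,10,12$ [5–7], but we know of no proof of global optimality in these degrees. An icosahedral maximum was recently proved for a different descriptor, which counts distinct bond angles [8].

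Here we prove the global bounds, and we establish which of the tests used in [2] identify a shell. The work is analytical and uses no new measurements or simulations.

## 2. Mathematical Apparatus and Methodology

Lengths are measured in sphere diameters. A *shell with cut-off $r$* consists of $N$ sphere centres at distances in $[1,r]$ from a central one and at mutual distances at least 1. Its bond directions are unit vectors $u_1,\dots,u_N$. A shell is *icosahedral*, or *fcc*, when these vectors are the vertices of a regular icosahedron, or of a cuboctahedron.

**Order Parameters:** Put $q_{lm}=N^{-1}\sum_i\overline{Y_{lm}(u_i)}$. With $P_l$ the Legendre polynomials, the addition theorem gives

$$
Q_l^2=\frac{4\pi}{2l+1}\sum_m|q_{lm}|^2=\frac1{N^2}\sum_{i,j}P_l(u_i\cdot u_j). \tag{1}
$$

For even $l$ with $Q_l\ne0$, let $a$ be the vector $(q_{lm})_m$ scaled to unit length, and define

$$
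\hat W_l(a)=\sum_{m_1+m_2+m_3=0}\begin{pmatrix}l&l&l\\ m_1&m_2&m_3\end{pmatrix}a_{m_1}a_{m_2}a_{m_3}. \tag{2}
$$

The vector $a$ lies in the real space $V_l$ defined by $a_{-m}=(-1)^m\overline{a_m}$. We bound (2) on the whole unit sphere of $V_l$. The bounds therefore hold for any number of bonds, any neighbour rule and any real weights.

**Bond Angles:** Two neighbours at distances $p,q\in[1,r]$ subtend an angle whose cosine is at most $(p^2+q^2-1)/2pq$. This expression is convex in each variable separately, so it is largest at a corner of the square $[1,r]^2$. Hence, for $i\ne j$,

$$
u_i\cdot u_j\le s_r:=\max\left\{\frac r2,\;1-\frac1{2r^2}\right\}. \tag{3}
$$

We shall use $s_1=1/2$, $s_{1.2}=47/72$ and $s_{1.7}=0.85$.

Let $g=\sum_l g_lP_l$ be a polynomial with $g\le0$ on $[-1,s_r]$. Summing $g(u_i\cdot u_j)$ over all pairs and using (1), we obtain

$$
\sum_{l\ge1}g_lQ_l^2=\frac{g(1)}N-g_0+\frac1{N^2}\sum_{i\ne j}g(u_i\cdot u_j)\le\frac{g(1)}N-g_0. \tag{4}
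$$

Equality holds exactly when every $u_i\cdot u_j$ with $i\neq j$ is a zero of $g$. This is the linear programming method of Delsarte, Goethals and Seidel [9], which has also been used to show that the icosahedron minimizes repulsive energies [10].

**Quartic Invariants:** For $a\in V_l$ and even $J\le 2l$, let $A_J(a)$ be the part of $a\otimes a$ with angular momentum $J$:

$$
A_{JM}(a)=\sum_m\langle l\,m,\;l\,M{-}m\,|\,J\,M\rangle\,a_ma_{M-m}.
$$

Set

$$
n_J(a)=\frac{\|A_J(a)\|^2}{c_J^2},\qquad c_J^2=\langle l\,l,\;l\,{-l}\,|\,J\,0\rangle^2=\frac{(2J+1)\,(2l)!^2}{(2l-J)!\,(2l+J+1)!},
$$

with $c_J>0$. Each $n_J$ is a non-negative rotational invariant of degree four, and $n_0=\|a\|^4$.

Writing the $3j$ symbol as a Clebsch–Gordan coefficient gives $\hat W_l=\langle a,A_l(a)\rangle/\sqrt{2l+1}$. For $\|a\|=1$, the Cauchy–Schwarz inequality then yields

$$
\hat W_l^2\le\kappa_l\,n_l,\qquad \kappa_l=\frac{(2l)!^2}{l!\,(3l+1)!}, \tag{5}
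$$

with equality exactly when $A_l(a)$ is a multiple of $a$.

The $n_J$ are linearly dependent, because the space of quartic invariants on $V_l$ has dimension

$$
\lfloor l/3\rfloor+1. \tag{6}
$$

Indeed, the complexification of $V_l$ is the space of binary forms of order $2l$. By Hermite reciprocity, these have as many independent invariants of degree 4 as the binary quartic has of degree $2l$. The invariants of the binary quartic are freely generated in degrees 2 and 3 [11]. Counting the non-negative solutions of $2i+3j=2l$ gives (6).

Such counts are familiar in Landau theory [5,7]. We shall find linear relations among the $n_J$ whose signs bound $n_l$ from above. Combining quartic relations with positivity is also the idea behind bootstrap bounds in spectral geometry [12].

**Test Vectors:** For $x=0,\dots,\lfloor l/3\rfloor$, put $m=l-x$. Let $e_x\in V_l$ have components $1/\sqrt2$ at $m$, $(-1)^m/\sqrt2$ at $-m$, and zero elsewhere. We use two standard evaluations of Clebsch–Gordan coefficients [13], valid for $0\le x\le l$:

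$$
\langle l\,m,\;l\,{-m}\,|\,J\,0\rangle=(-1)^xc_JR_x(J),\qquad
R_x(J)=\sum_{k=0}^x(-1)^k\binom Jk\binom{J+k}k\frac{\binom xk}{\binom{2l}k}, \tag{7}
$$

$$
\langle l\,m,\;l\,m\,|\,J\,J\rangle^2=c_J^2\binom{2J}J\left[\binom{2x}x\Big/\binom{2l}x\right]^2\qquad(J=2m). \tag{8}
$$

Only the components $M=0,\pm2m$ of $A_J(e_x)$ can be non-zero. For $J<2m$ it follows that

$$
n_J(e_x)=R_x(J)^2. \tag{9}
$$

For $J=2m$ one must add the right side of (8) divided by $2c_J^2$. This happens twice below:

$$
l=6:\quad n_8(e_2)=\frac{89^2+6435}{121},\qquad\qquad
l=10:\quad n_{14}(e_3)=\frac{8573^2}{114^2}+\frac{20058300}{3249}. \tag{10}
$$

Table 1 lists the values of $R_x(J)$ needed. In all cases $R_0(J)=R_x(0)=1$.

| $l$ | $J$ | $x=1$ | $x=2$ | $x=3$ | $x=4$ |
|---|---|---|---|---|---|
| 4 | 2 | 1/4 | | | |
| 4 | 4 | −3/2 | | | |
| 6 | 2 | 1/2 | 1/11 | | |
| 6 | 6 | −5/2 | 4/11 | | |
| 6 | 8 | −5 | 89/11 † | | |
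| 8 | 2 | 5/8 | 3/10 | | |
| 8 | 4 | −1/4 | −3/4 | | |
| 8 | 8 | −7/2 | 5/2 | | |
| 10 | 2 | 7/10 | 41/95 | 37/190 | |
| 10 | 4 | 0 | −10/19 | −40/57 | |
| 10 | 8 | −13/5 | 41/95 | 189/95 | |
| 10 | 10 | −9/2 | 107/19 | 49/38 | |
| 10 | 14 | −19/2 | 712/19 | −8573/114 † | |
| 12 | 2 | 3/4 | 12/23 | 29/92 | 3/23 |
| 12 | 4 | 1/6 | −47/138 | −13/22 | −491/759 |
| 12 | 8 | −2 | −10/23 | 26/23 | 32/23 |
| 12 | 12 | −11/2 | 449/46 | −123/46 | −172/23 |
| 12 | 14 | −31/4 | 1061/46 | −29193/1012 | 628/253 |

*Table 1. Values of $R_x(J)$ from (7). The invariant $n_J(e_x)$ is the square of the entry, except at the entries marked †, where (10) applies.*

Consider the square matrices $(n_J(e_x))$ with the following columns. Their determinants are non-zero:

- for $l=4$ and $J=0,2$, the absolute value is $15/16$;
- for $l=6$ and $J=0,2,6$, it is $2835/484$;
- for $l=8$ and $J=0,2,4$, it is $3003/5120$;
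- for $l=10$ and $J=0,2,4,8$, it is approximately $3.516$;
- for $l=12$ and $J=0,2,4,8,14$, it is approximately $1456$.

By (6), these columns form bases of the quartic invariants. Consequently, *a quartic invariant that vanishes on the test vectors vanishes identically*. The same holds for $l=2$, where the only quartic invariants are multiples of $n_0$.

## 3. Study of the Local Configurations and Discussion

**Third-Order Invariants:** Our first result gives the exact range of $\hat W_l$.

> **Theorem 1.** For $l=2,4,\dots,12$, the range of $\hat W_l$ on the unit sphere of $V_l$ is $[-w_l,w_l]$, where $w_l=\sqrt{\kappa_lB_l}$ is given in Table 2. In particular, $|\hat W_6|\le 11/\sqrt{4199}$.

| $l$ | $\kappa_l$ | $B_l$ | $w_l$ | Symmetry of a maximizer |
|---|---|---|---|---|
| 2 | 2/35 | 1 | 0.23905 | axial |
| 4 | 14/1287 | 7/3 | 0.15932 | cubic |
| 6 | 11/4199 | 11 | 0.16975 | icosahedral |
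| 8 | 26/37145 | 13 | 0.09539 | hexagonal |
| 10 | 1292/6513255 | 154375/3468 | 0.09397 | icosahedral |
| 12 | 437/7484175 | 160402599/954845 | 0.09904 | icosahedral |

*Table 2. Sharp limits of the third-order invariants. The values of $w_l$ are rounded.*

*Proof.* On the unit sphere of $V_l$ the following identities hold:

$$
\begin{aligned}
l=2:&\quad n_2=1,\\
l=4:&\quad 3n_4+4n_2=7,\\
l=6:&\quad 11n_6+109n_2+n_8=121,\\
l=8:&\quad n_8+12n_4=13,\\
l=10:&\quad 13872\,n_{10}+474525\,n_2+114189\,n_4+14875\,n_8+39\,n_{14}=617500,\\
l=12:&\quad 285498655\,n_{12}+3329789580\,n_2+35600378121\,n_4\\
&\qquad+8718252885\,n_8+26457860\,n_{14}=47960377101.
\end{aligned} \tag{11}
$$

After multiplying each right side by $n_0$, it suffices to check these on the test vectors, which is a substitution from Table 1. For $l=6$ the three checks are

$$
11+109+1=121,\qquad \frac{11\cdot25+109}{4}+25=121,\qquad \frac{11\cdot16+109+14356}{121}=121.
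$$

The other check involving (10) is $l=10$, $x=3$. After multiplication by $114^2$ it reads

$$
299760048+233864901+730809600+765143820+5995451631=617500\cdot12996.
$$

All remaining checks use only the squares of the tabulated entries.

Every term on the left of (11) is non-negative. Hence $n_l\le B_l$, and (5) gives $|\hat W_l|\le w_l$.

To see that the bounds are attained, note that $A_J(a)$ inherits every rotational symmetry of $a$. The icosahedral rotation group has no invariant harmonic in degrees $2,4,8,14$, and exactly one, up to scale, in each of the degrees $6,10,12$. This follows from its Molien series $(1+t^{15})/[(1-t^6)(1-t^{10})]$.

Let $a$ be a unit icosahedral harmonic of degree $6$, $10$ or $12$. Then every term on the left of (11) vanishes except the one containing $n_l$, so $n_l=B_l$. Moreover $A_l(a)$ is a multiple of $a$, so (5) is an equality. The same argument applies to the cubic harmonic for $l=4$ and to $Y_{20}$ for $l=2$.

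For $l=8$, take $a=\alpha Y_{80}+\beta e_2$ with $\alpha=\sqrt{13}/5$ and $\beta=\sqrt{12}/5$. Formula (7) gives $R_8(8)=35/13$ and $R_2(8)=5/2$, so

$$
\hat W_8=\sqrt{\kappa_8}\left(\frac{35}{13}\alpha^3+\frac{15}2\alpha\beta^2\right)=\sqrt{13\kappa_8}.
$$

Finally, $\hat W_l$ is odd and the unit sphere is connected, so every value in $[-w_l,w_l]$ occurs. ∎

**Uniqueness and Stability:** Let $\mathcal I\subset V_6$ consist of all rotations of the unit icosahedral harmonic and of its negative.

> **Theorem 2.** There is a constant $C$ such that every unit vector $a\in V_6$ satisfies
> $$\operatorname{dist}(a,\mathcal I)^2\le C\left(1-\hat W_6(a)^2/w_6^2\right).$$
> In particular, $|\hat W_6|=w_6$ only on $\mathcal I$.

*Proof.* By (5) and (11),

$$
1-\hat W_6^2/w_6^2\ge n_8/121. \tag{12}
$$

We first show that $A_8(a)=0$ implies $a\in\mathcal I$. The algebraic step is a case of the classical description of binary forms with vanishing fourth transvectant, associated with Klein and Wedekind [14]. We include its derivation.

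Represent $a$ by the binary form of order 12

$$
F(z)=\sum_m\binom{12}{6+m}^{1/2}a_mz^{6+m}.
$$

It has twelve roots on the Riemann sphere. Because $a\in V_6$, these are invariant, with multiplicities, under the antipodal map $\sigma(z)=-1/\bar z$. The component $A_8$ is proportional to the fourth transvectant of $F$ with itself. Thus $A_8=0$ is the equation

$$
22FF''''-66F'F'''+45(F'')^2=0, \tag{13}
$$

which is preserved by the Möbius action on forms of order 12.

Inserting $F=z^k$ in the left side gives $k(k-1)(k-11)(k-12)z^{2k-4}$. A root can therefore have multiplicity only 1, 11 or 12. Antipodal symmetry limits multiplicities to 6, so all roots are simple.

Move one root to 0 and scale so that $F=z+b_2z^2+\dots+b_{12}z^{12}$. The substitution $F\mapsto(1+tz)^{12}F(z/(1+tz))$ changes $b_2$ to $b_2+11t$, so we may assume $b_2=0$. For $3\le k\le12$, the coefficient of $z^{k-3}$ in (13) has the form

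$$
22k(k-1)(k-2)(k-6)\,b_k+\sum_{\substack{i+j=k+1\\ i,j\ge2}}\gamma_{ij}b_ib_j, \tag{14}
$$

with numerical coefficients $\gamma_{ij}$ and $\gamma_{66}=900$. Solving successively, every $b_k$ with $k\ge2$ vanishes except $b_6$ and $b_{11}=-b_6^2/121$.

We have $b_6\ne0$, since otherwise $\infty$ would be a multiple root. Rescaling $z$ and $F$ now gives Klein's form

$$
F_0=z(1+11z^5-z^{10}).
$$

Its roots, including $\infty$, are the vertex set $X$ of a regular icosahedron.

The original root set is therefore $hX$ for some Möbius map $h$, and both $\sigma$ and $h^{-1}\sigma h$ preserve $X$. The Möbius maps preserving $X$ form a finite group containing the icosahedral rotation group. By the classification of finite Möbius groups, they are exactly that group.

It follows that $h^{-1}\sigma h$ is an isometry of the sphere. It is an involution without fixed points, so it equals $\sigma$. A Möbius map commuting with $\sigma$ is a rotation, and hence $a\in\mathcal I$.

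Next linearize (13) at $F_0$. As in (14), each variation $\delta b_k$ with $k\ge3$ and $k\ne6$ is determined by those of lower index. Only $\delta b_0,\delta b_1,\delta b_2,\delta b_6$ can be free. At a point of $\mathcal I$, the differential of $A_8$ on $V_6$ therefore has a kernel of dimension at most four.

Scaling and the three infinitesimal rotations already span four dimensions of this kernel. The differential is thus injective on the normal space to $\mathcal I$ in the unit sphere. This gives $n_8\ge c\operatorname{dist}(a,\mathcal I)^2$ near $\mathcal I$, for some $c>0$. Since $n_8>0$ off $\mathcal I$, compactness extends the estimate to the whole unit sphere, possibly with a smaller $c$. Together with (12), this proves the theorem. ∎

**Icosahedral Shells:** Theorem 2 determines the degree-six part of the bond distribution. The next result uses the hard-core constraint to determine the bonds themselves.

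> **Theorem 3.** A shell with $N\ge12$ and cut-off $r\le1.7$ satisfies $Q_6\le\sqrt{11}/5$. If $r\le1.2$, it satisfies the stronger bound
> $$Q_4^2+Q_6^2\le\frac{11}{25}.$$
> In either bound, equality holds exactly for icosahedral shells.

*Proof.* Take $g(t)=(t+1)(t-s)(t^2-\frac15)^2$ with $s_r<s<9/10$. This polynomial is non-positive on $[-1,s_r]$. Its Legendre coefficients are

$$
g_0=\frac{8(5-7s)}{525},\quad g_2=\frac{16(9-10s)}{525},\quad g_4=\frac{8(53-55s)}{1925},\quad g_6=\frac{16}{231},
$$

$$
(g_1,g_3,g_5)=(1-s)\left(\frac8{35},\frac{64}{225},\frac8{63}\right).
$$

Thus $g_1,\dots,g_6$ are positive. Keeping only $l=4,6$ in (4) gives

$$
Q_6^2+\frac{3(53-55s)}{50}\,Q_4^2\le\frac{11}{25}-\frac{462}{25}(1-s)\left(\frac1{12}-\frac1N\right). \tag{15}
$$

The choices $s=6/7$ and $s=109/165$ yield the two bounds.

Equality requires $N=12$, $Q_2=0$, and $u_i\cdot u_j\in\{-1,\pm1/\sqrt5\}$ for all $i\ne j$. Let $A$ be the number of ordered antipodal pairs. The condition $Q_2=0$ means $\sum_{i,j}(u_i\cdot u_j)^2=48$. Hence $12+A+(132-A)/5=48$, so $A=12$ and every bond has an opposite.

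Five bonds therefore have scalar product $1/\sqrt5$ with $u_1$. Their mutual scalar products force their azimuths about $u_1$ to differ by $72^\circ$ or $144^\circ$, so they form a regular pentagon. Together with $u_1$ and the six opposite bonds, they form an icosahedron.

Conversely, (1) gives $Q_4=0$ and $Q_6^2=11/25$ for the icosahedron. ∎

**Cubic Shells:** The *fcc* shell has $Q_4^2=7/192$, $Q_6^2=169/512$ and $Q_8\approx0.4039$.

> **Theorem 4.** (i) Twelve spheres touching a central one satisfy
> $$Q_6^2+\frac{213}{40}\,Q_4^2\le\frac{671}{1280},$$
> with equality exactly for the *fcc* shell.
>
> (ii) Let $N\ge12$ and $r\le1.7$. If each of $Q_4,Q_6,Q_8$ is at least its *fcc* value, then the shell is *fcc*.

*Proof.* Suppose first that twelve distinct unit vectors have all mutual scalar products in $\{-1,0,\pm\frac12\}$. After multiplication by $\sqrt2$, they generate an even lattice of rank at most three. Its vectors of squared length 2 form a simply laced root system. The only such system of rank at most three with twelve or more roots is $A_3$, whose roots form a cuboctahedron. It is therefore enough to force these scalar products.

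For (i), take $g(t)=(t+1)(t-\frac12)\,t^2(t+\frac12)^2$. It is non-positive on $[-1,\frac12]$, with $g(1)=9/4$ and

$$
(g_0,\dots,g_6)=\left(\frac{127}{840},\frac{117}{280},\frac{15}{28},\frac{31}{60},\frac{142}{385},\frac4{21},\frac{16}{231}\right).
$$

Keeping $l=4,6$ in (4) gives the inequality. Equality forces the required scalar products, and the *fcc* values do give equality.

For (ii), take $g(t)=(t+1)(t-s)\,t^2(t^2-\frac14)^2$ with $s=6/7>s_r$. Its coefficients of positive degree are

$$
g_2=\frac{559}{2772}-\frac{13s}{56},\quad g_4=\frac{1943}{10010}-\frac{76s}{385},\quad g_6=\frac{328}{3465}-\frac{16s}{231},\quad g_8=\frac{128}{6435},
$$

$$
(g_1,g_3,g_5,g_7)=(1-s)\left(\frac{263}{1680},\frac{899}{3960},\frac{116}{819},\frac{16}{429}\right).
$$

All are positive. The cuboctahedron gives equality in (4), and its $Q_2$ and all its odd $Q_l$ vanish. Since $g(1)>0$, every shell with $N\ge12$ satisfies

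$$
\sum_{l=4,6,8}g_lQ_l^2\le\frac{g(1)}N-g_0\le\frac{g(1)}{12}-g_0=\sum_{l=4,6,8}g_l\,(Q_l^{fcc})^2.
$$

The hypothesis forces equality throughout. Hence $N=12$ and all scalar products lie in $\{-1,0,\pm\frac12\}$. ∎

**False Crystalline Signatures:** At the cut-off $r=1.2$, the pair $(Q_4,Q_6)$ does not identify the *hcp* shell. To show this, place two bonds at the poles and five at each of the heights $\pm\sqrt v$. Let each ring of five be a regular pentagon, with relative twist $\varphi$. The icosahedron corresponds to $v=1/5$ and $\varphi=36^\circ$.

Only $m=0$ contributes to $Q_4$, and only $m=0,\pm5$ to $Q_6$. The addition theorem gives

$$
Q_4=\frac{|175v^2-150v+23|}{48},\qquad
Q_6^2=\left(\frac{1+5P_6(\sqrt v)}6\right)^2+\frac{1925}{512}\,v(1-v)^5\sin^2\frac{5\varphi}2. \tag{16}
$$

Put all twelve spheres at distance $r$ from the centre. They do not overlap provided every bond cosine is at most $1-1/(2r^2)$.

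First let $v\approx0.26864$ be the smaller root of $175v^2-150v+23=-14/3$. Then $Q_4=7/72$, which is exactly the *hcp* value. As $\varphi$ goes from $0$ to $36^\circ$, $Q_6$ rises continuously from below $0.43$ to above $0.62$. It therefore takes the exact *hcp* value, approximately $0.4848$, at some twist.

For every twist the largest bond cosine is $\sqrt v<0.519$, so the shell fits at $r=1.02$. *There is thus a shell with five-fold symmetry, whose twelve spheres all lie within 2% of contact with the central one, that has exactly the hcp values of $Q_4$ and $Q_6$.*

Next let $v\approx0.10513$ be the smaller root of $175v^2-150v+23=2\sqrt{21}$, and take $\varphi=36^\circ$. This distorted icosahedron has exactly the *fcc* value of $Q_4$. Its $Q_6\approx0.570$ is within $0.005$ of the *fcc* value. Its largest bond cosine is $(1-v)\cos36^\circ-v<0.62$, so it fits at $r=1.15$. It lies well inside the *fcc* window of [2].

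**Classification of Packings:** For shells of at least twelve neighbours at the cut-off of [2], the three landmarks behave differently. The icosahedral value of $Q_6$ identifies the icosahedron. The *fcc* values identify the cuboctahedron once $Q_8$ is included. The *hcp* values of $(Q_4,Q_6)$ are compatible with a non-crystallographic symmetry. A count of shells in a $(Q_4,Q_6)$ window therefore gives only an upper bound on the number of ideal crystalline shells.

The condition $N\ge12$ in Theorems 3 and 4(ii) cannot be dropped. Keeping one bond from each opposite pair of an icosahedron or cuboctahedron leaves every even $Q_l$ unchanged. Theorems 1 and 2 need no such condition.

We have not computed the constant in Theorem 2, and we claim uniqueness of the maximizer of $|\hat W_l|$ only for $l=6$. How often the five-fold shells above occur in real bead packs remains an empirical question.
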